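\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Divided Differences, Entropy and a Short Proof of Nicolau's Law of the Iterated Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}\label{sec1}

Let $\mathcal U\subset\mathbb R$ be open and let
$f\in L^2_{\mathrm{loc}}(\mathcal U)$ be real valued. For $t>0$ and
$[x-t,x+t]\subset\mathcal U$, the first and second symmetric divided
differences of $f$ are
\begin{align*}
\Delta(f)(x,t)&=\frac{f(x+t)-f(x-t)}{2t},\\[4pt]
\Delta_2(f)(x,t)&=\frac{f(x+t)+f(x-t)-2f(x)}{2t}.
\end{align*}
The size of the second governs the behavior of the first as $t\to0$. Stein and
Zygmund \cite{SZ} showed that, apart from a null set, $f$ is differentiable
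exactly at the points where $\Delta_2(f)(x,t)$ is bounded and square integrable
against $dt/t$ near $t=0$. When $f$ is continuous and $\Delta_2(f)$ is
uniformly bounded, Anderson and Pitt \cite{AP} showed that the difference
quotients at scale $t$ are $O(\sqrt{\ln(1/t)\ln\ln\ln(1/t)})$ almost
everywhere.

Nicolau \cite{N} found a Law of the Iterated Logarithm which requires no
regularity of $f$, in the spirit of the one proved by Ba\~nuelos, Kleme\v s and
Moore \cite{BKM} for harmonic functions. For $x\in\mathcal U$ put
$h_0(x)=\min\{1,\dist(x,\mathbb R\setminus\mathcal U)/2\}$. For $0<h<h_0(x)$,
the mean divided difference and the truncated conical square function are
given by
\begin{align*}
\tilde\Delta(f)(x,h)&=\int_{h/2}^{h}\int_{x-t}^{x+t}\Delta(f)(s,t)\,
\frac{ds\,dt}{2t^2},\\[4pt]
A^2(f)(x,h)&=\int_h^{h_0(x)}\int_{x-t}^{x+t}\Delta_2^2(f)(s,t)\,
\frac{ds\,dt}{t^2},
\end{align*}
and $A(f)(x)=\lim_{h\to0}A(f)(x,h)$. The following statement, with
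$\sqrt{2\ln2}$ on the right, is Theorem~1 of \cite{N}. Our purpose is to give
a short and elementary proof of it.

\begin{theor}\label{theor1}
If $f\in L^2_{\mathrm{loc}}(\mathcal U)$, then
\begin{equation}\label{eq1.1}
\limsup_{h\to0}
\frac{|\tilde\Delta(f)(x,h)|}{\sqrt{A^2(f)(x,h)\ln\ln A^2(f)(x,h)}}
\le\sqrt{\ln2}
\end{equation}
for almost all $x\in\mathcal U$ such that $A(f)(x)=\infty$.
\end{theor}

If $f$ grows fast near $\partial\mathcal U$, the denominator may be infinite
for positive $h$; the quotient is then read as $0$.

As in \cite{N}, the theorem comes from a subgaussian inequality and the
Borel--Cantelli Lemma. For $\mathcal U=\mathbb R$ and $M,N>0$, the inequality
we obtain says that the set $G$ of points $x\in[0,1]$ at which
$\tilde\Delta(f)(x,h)-\tilde\Delta(f)(x,1)>M$ and $A^2(f)(x,h)<N$ for some
$0<h<1$ has Lebesgue measure
\begin{equation}\label{eq1.2}
|G|\le 3e\,\exp\Big(-\frac{M^2}{N\ln2}\Big).
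\end{equation}
The only earlier proof of such an estimate that we know of is the one in
\cite{N}. It starts from the exponential inequality for dyadic martingales
used by Chang, Wilson and Wolff \cite{CWW}. A stopping time turns this into a
maximal inequality, and then into the exponential integrability of a maximal
function. Next, $\tilde\Delta(f)$ and a modification of $A^2(f)$ are written as
averages over translated and dilated dyadic grids, following Garnett and Jones
\cite{GJ}. The exponential integrability is carried through the average, and
finally two parameters are optimized. The later related results in \cite{CLN}
and \cite{LN} also pass through dyadic martingales.

We use no martingales, grids or exponential moments. We choose an admissible
height $h(x)$ at each point of $G$ and integrate over $G$ the two inequalities
which define it. One application of the Cauchy--Schwarz inequality eliminates
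$f$. What remains measures how unevenly a set is shared between the two halves
of an interval. At scale $t$ this is at most $H(t)-H(t/2)$, where $H$ is an
entropy, and so the integral over all scales telescopes. The dependence of $h$
on $x$ costs nothing, because $p\ln(e/p)$ is increasing on $[0,1]$. This
observation takes the place of the maximal inequality.

Several of the ingredients are well known. Bounding the measure of a set
through the entropy of its normalized indicator is the idea of Marton's
approach to concentration \cite{M}, and \eqref{eq2.1} below is a two point case
of Pinsker's inequality. For constant $h$, Lemma~\ref{lemma2.1} is a continuous
form of the $L\log L$ bound for the dyadic sums which Buckley \cite{B} and
Fefferman, Kenig and Pipher \cite{FKP} attach to a weight; see \cite{BR}. A
duality between entropy and the Chang--Wilson--Wolff inequality is described by
Ivanisvili, Nazarov and Volberg \cite[Section~3.3]{INV}, and differences of
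entropies at times $t$ and $t/2$ are used for square functions of semigroups in
\cite{LLL}. Replacing a supremum by a measurable choice of $h(x)$ is the
classical linearization of Kolmogorov, Seliverstov and Plessner. Finally, the
bisection identity \eqref{eq3.2} also underlies the martingales of \cite{N},
and the Borel--Cantelli step is the usual one.

The constant which this argument produces is the best possible.

\begin{theor}\label{theor2}
For the Weierstrass--Hardy series $f(x)=\sum_{n\ge1}2^{-n}\cos(2^nx)$, equality
holds in \eqref{eq1.1} for almost all $x\in\mathbb R$.
\end{theor}

Section~\ref{sec2} contains the entropy estimate, and Section~\ref{sec3}
derives \eqref{eq1.2} and Theorem~\ref{theor1} from it. These two sections are
the whole proof, and they use only basic measure theory. Theorem~\ref{theor2}
is a complement, proved in Section~\ref{sec4}. Section~\ref{sec5} comments on
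two questions.

\section{The Entropy Estimate}\label{sec2}

Let $\varphi(p)=p\ln(e/p)$, with $\varphi(0)=0$. On $[0,1]$ this function is
nonnegative, increasing and concave. With the convention $0/0=0$, it satisfies
\begin{equation}\label{eq2.1}
\frac{(a-b)^2}{4(a+b)}\le
\varphi\Big(\frac{a+b}2\Big)-\frac{\varphi(a)+\varphi(b)}2,
\qquad a,b\in[0,1].
\end{equation}
Indeed, if $a=p(1+v)$ and $b=p(1-v)$ with $p>0$, then \eqref{eq2.1} divided by
$p/2$ reads $v^2\le(1+v)\ln(1+v)+(1-v)\ln(1-v)$. Both sides vanish at $v=0$
together with their first derivatives, and their second derivatives are $2$
and $2/(1-v^2)$.

Let $E\subset\mathbb R$ be measurable and let $h$ be a positive measurable
function on $E$. For $t>0$ and $s\in\mathbb R$, put $E_t=\{x\in E:h(x)<t\}$ and
\begin{equation}\label{eq2.2}
p_+(s,t)=\frac{|E_t\cap(s,s+t)|}{t},\qquad
p_-(s,t)=\frac{|E_t\cap(s-t,s)|}{t}.
\end{equation}

\begin{lemma}\label{lemma2.1}
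Assume that $E$ lies in a bounded interval $I$, that $|E|>0$ and that
$\inf h>0$. Let $\delta>0$ and $L=|I|+2\delta$. Then
$$
\int_0^\delta\int_{\mathbb R}\frac{(p_+-p_-)^2}{4(p_++p_-)}\,\frac{ds\,dt}{t}
\le(\ln2)\,|E|\ln\frac{eL}{|E|}.
$$
\end{lemma}

\begin{proof}
Let $p=(p_++p_-)/2$, which is the density of $E_t$ in $(s-t,s+t)$, and let
$$
H(t)=\int_{\mathbb R}\varphi(p(s,t))\,ds .
$$
For $t\le\delta$ the function $p(\cdot,t)$ vanishes outside an interval of
length $L$ and has integral $|E_t|\le|E|$. By Jensen's inequality,
\begin{equation}\label{eq2.3}
0\le H(t)\le L\,\varphi(|E|/L)=|E|\ln\frac{eL}{|E|}.
\end{equation}
Since $E_{t/2}\subset E_t$, we have $p_\pm(s,t)\ge p(s\pm t/2,t/2)$. As
$\varphi$ is increasing, it follows that
$\int_{\mathbb R}\varphi(p_\pm(s,t))\,ds\ge H(t/2)$. Hence \eqref{eq2.1} gives
$$
\int_{\mathbb R}\frac{(p_+-p_-)^2}{4(p_++p_-)}\,ds\le H(t)-H(t/2).
$$
Finally $H(t)=0$ for $t\le\inf h$, so that
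$$
\int_0^\delta\big(H(t)-H(t/2)\big)\,\frac{dt}{t}
=\int_{\delta/2}^{\delta}H(t)\,\frac{dt}{t},
$$
and we conclude by \eqref{eq2.3}.
\end{proof}

\section{The Law of the Iterated Logarithm}\label{sec3}

Fix a compact interval $I\subset\mathcal U$ and $0<\delta\le1$ with
$2\delta<\dist(I,\mathbb R\setminus\mathcal U)$, and let $L=|I|+2\delta$. For
$x\in I$ and $0<h<\delta$ write
\begin{align}
D(x,h)&=\tilde\Delta(f)(x,h)-\tilde\Delta(f)(x,\delta),\notag\\[4pt]
V(x,h)&=\int_h^\delta\int_{x-t}^{x+t}\Delta_2^2(f)(s,t)\,\frac{ds\,dt}{t^2}.
\label{eq3.1}
\end{align}
Only the values of $f$ on a compact subset of $\mathcal U$ are involved, so $D$
and $V$ are finite and continuous in $(x,h)$. We first express $D$ as an
integral over the same truncated cone as $V$.

\begin{lemma}\label{lemma3.1}
For $x\in I$ and $0<h<\delta$,
$$
D(x,h)=\int_h^\delta\int_{x-t}^{x+t}\sgn(x-s)\,\Delta_2(f)(s,t)\,
\frac{ds\,dt}{2t^2}.
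$$
\end{lemma}

\begin{proof}
Let $u(t)$ be the mean of $\Delta(f)(\cdot,t)$ over $(x-t,x+t)$, so that
$\tilde\Delta(f)(x,h)=\int_{h/2}^hu(t)\,dt/t$. Directly from the definitions,
\begin{equation}\label{eq3.2}
\Delta(f)(s,t)\pm\Delta_2(f)(s,t)=\Delta(f)(s\pm t/2,t/2).
\end{equation}
Integrate this in $s$, over $(x-t,x)$ with the sign $+$ and over $(x,x+t)$ with
the sign $-$. In both cases the right side gives $t\,u(t/2)$. Adding and
dividing by $2t$, we get
$$
\frac1{2t}\int_{x-t}^{x+t}\sgn(x-s)\,\Delta_2(f)(s,t)\,ds=u(t/2)-u(t).
$$
The integral of $u(t/2)-u(t)$ against $dt/t$ over $(h,\delta)$ is $D(x,h)$.
\end{proof}

The next result reduces to \eqref{eq1.2} when $\mathcal U=\mathbb R$, $I=[0,1]$
and $\delta=1$.

\begin{lemma}\label{lemma3.2}
Given $M,N>0$, let $G(M,N)$ be the set of $x\in I$ such that $D(x,h)>M$ and
$V(x,h)<N$ for some $h\in(0,\delta)$. Then
$$
|G(M,N)|\le eL\,\exp\Big(-\frac{M^2}{N\ln2}\Big).
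$$
\end{lemma}

\begin{proof}
By continuity, $h$ can be taken from an enumeration $r_1,r_2,\dots$ of the
rationals in $(0,\delta)$. So it suffices to prove the bound, for each $n$, for
the set $E$ of points of $I$ at which one of $r_1,\dots,r_n$ satisfies both
inequalities. We may assume $|E|>0$. For $x\in E$ let $h(x)$ be the first such
$r_j$, and define $p_\pm$ by \eqref{eq2.2}.

A point $(s,t)$ with $t<\delta$ lies in the truncated cone
$\{|s-x|<t,\ t>h(x)\}$ of a point $x\in E$ exactly when
$x\in E_t\cap(s-t,s+t)$. The points $x$ of this kind to the right of $s$ have
measure $tp_+(s,t)$, and those to the left have measure $tp_-(s,t)$. Thus
Lemma~\ref{lemma3.1}, \eqref{eq3.1} and Fubini's Theorem give
\begin{align}
M|E|&\le\int_ED(x,h(x))\,dx
=\int_0^\delta\int_{\mathbb R}\Delta_2(f)\,\frac{p_+-p_-}{2}\,\frac{ds\,dt}{t},
\label{eq3.3}\\[4pt]
N|E|&\ge\int_EV(x,h(x))\,dx
=\int_0^\delta\int_{\mathbb R}\Delta_2^2(f)\,(p_++p_-)\,\frac{ds\,dt}{t}.
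\label{eq3.4}
\end{align}
Here the integrands are $0$ where $p_++p_-=0$, and the integrals converge
absolutely because $\inf h>0$. Apply the Cauchy--Schwarz inequality in
\eqref{eq3.3}, and use \eqref{eq3.4} and Lemma~\ref{lemma2.1}:
$$
M^2|E|^2\le N|E|\int_0^\delta\int_{\mathbb R}
\frac{(p_+-p_-)^2}{4(p_++p_-)}\,\frac{ds\,dt}{t}
\le N(\ln2)\,|E|^2\ln\frac{eL}{|E|}.
$$
Hence $\ln(eL/|E|)\ge M^2/(N\ln2)$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor1}]
Countably many compact intervals exhaust $\mathcal U$, so it is enough to
consider points $x\in I$ with $A(f)(x)=\infty$. If $A(f)(x,h)=\infty$ for some
$h>0$, the quotient in \eqref{eq1.1} is eventually $0$. Otherwise
$A^2(f)(x,h)-V(x,h)$ is finite, nonnegative and independent of $h$, and so
$V(x,h)\to\infty$ as $h\to0$. We consider only such points.

The function $\psi(v)=\sqrt{(\ln2)\,v\ln\ln v}$ is increasing for $v>e$. Fix
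$R>1$ and, for integers $k$ with $R^k>e$, let $G_k=G(R\psi(R^k),R^{k+1})$. By
Lemma~\ref{lemma3.2},
$$
|G_k|\le eL\exp(-R\ln\ln R^k)=eL\,(k\ln R)^{-R}.
$$
This is summable, so almost every $x$ belongs to only finitely many $G_k$. Fix
such an $x$. If $h$ is small, the integer $k$ with $R^k\le V(x,h)<R^{k+1}$ is
so large that $x\notin G_k$, and therefore
$$
D(x,h)\le R\,\psi(R^k)\le R\,\psi\big(A^2(f)(x,h)\big).
$$
Since $\tilde\Delta(f)(x,h)-D(x,h)$ does not depend on $h$, we obtain
$$
\limsup_{h\to0}\frac{\tilde\Delta(f)(x,h)}{\psi(A^2(f)(x,h))}\le R.
$$
Applying this to $f$ and to $-f$, and letting $R$ decrease to $1$ along a
sequence, we get \eqref{eq1.1}.
\end{proof}

\section{The Weierstrass--Hardy Series}\label{sec4}

We will use the following case of the Law of the Iterated Logarithm for
lacunary trigonometric series of M.~Weiss \cite{W}: for almost all
$x\in\mathbb R$,
\begin{equation}\label{eq4.1}
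\limsup_{N\to\infty}\frac1{\sqrt{N\ln\ln N}}\sum_{n=1}^N\sin(2^nx)=1.
\end{equation}
Below, $C$ denotes absolute constants, $\sigma(r)=(\sin r)/r$ with
$\sigma(0)=1$, and $w(r)=(1-\cos r)/r$. Two integrations by parts and
Frullani's formula give
\begin{equation}\label{eq4.2}
\int_0^\infty w^2(r)\,\frac{dr}{r}
=\int_0^\infty\frac{\cos r-\cos2r}{r}\,dr=\ln2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theor2}]
The mean of $\Delta(f)(\cdot,t)$ over $(x-t,x+t)$ equals
$-\sum_{n\ge1}\sigma^2(2^nt)\sin(2^nx)$. Let $2^{-N-1}\le t\le2^{-N}$. Using
$0\le1-\sigma^2(r)\le r^2$ for the terms $n\le N$ and $\sigma^2(r)\le r^{-2}$
for the others, and integrating against $dt/t$, we find
\begin{equation}\label{eq4.3}
\Big|\tilde\Delta(f)(x,2^{-N})+(\ln2)\sum_{n=1}^N\sin(2^nx)\Big|\le C .
\end{equation}
In view of \eqref{eq4.1}, \eqref{eq4.3} and Theorem~\ref{theor1}, it remains to
show that
\begin{equation}\label{eq4.4}
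\lim_{N\to\infty}\frac{A^2(f)(x,2^{-N})}{N}=\ln2\qquad\text{for almost all }x.
\end{equation}

We have $\Delta_2(f)(s,t)=-\sum_{n\ge1}w(2^nt)\cos(2^ns)$, and
$\sum_nw(2^nt)\le C$ because $0\le w(r)\le2\min\{r,1/r\}$. Squaring and
integrating term by term, we get
$$
A^2(f)(x,2^{-N})=\sum_{m,n\ge1}\sum_{\pm}c^\pm_{m,n}\cos\big((2^m\pm2^n)x\big),
$$
where
$$
c^\pm_{m,n}=\int_{2^{-N}}^1w(2^mt)\,w(2^nt)\,\sigma\big((2^m\pm2^n)t\big)\,
\frac{dt}{t}.
$$
Thus $\sum|c^\pm_{m,n}|\le CN$. Also $|c^\pm_{m,n}|\le\ln2$, by
\eqref{eq4.2} and the Cauchy--Schwarz inequality. Hence
$\sum|c^\pm_{m,n}|^2\le CN$.

The constant term of this expansion is $a_N=\sum_nc^-_{n,n}$. Since
$a_N-a_{N-1}=\int_{2^{1-N}}^\infty w^2(r)\,dr/r$ tends to $\ln2$, so does
$a_N/N$. By uniqueness of binary expansions, a positive integer equals
$|2^m\pm2^n|$ for at most four choices of $(m,n,\pm)$. Parseval's identity then
yields
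$$
\int_0^{2\pi}\Big(\frac{A^2(f)(x,2^{-N})-a_N}{N}\Big)^2dx\le\frac CN .
$$
The right side is summable along $N=j^2$, which proves \eqref{eq4.4} along the
squares. The full limit follows because $A^2(f)(x,2^{-N})$ is nondecreasing in
$N$ and $(j+1)^2/j^2\to1$.
\end{proof}

\section{Open Questions}\label{sec5}

\noindent{\bf 1}. Nicolau asks in \cite{N} whether $A^2(f)(x,h)$ can be replaced
in Theorem~\ref{theor1}, with some constant, by the vertical square function
$\int_h^{h_0(x)}\Delta_2^2(f)(x,t)\,dt/t$. Our argument does not decide this.
It is the cone which produces the weight $p_++p_-$ in \eqref{eq3.4}. The
vertical square function would produce the indicator of $E_t$, which may vanish
where $p_+-p_-$ does not.

\medskip

\noindent{\bf 2}. He also asks for conditions on $f$ which make the $\limsup$
in \eqref{eq1.1} positive. Theorem~\ref{theor2} suggests a more precise form of
this question: for which $f$ does it equal $\sqrt{\ln2}$ almost everywhere on
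$\{A(f)=\infty\}$?

\end{document}
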